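\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universal shape corrections to the amplitude-exponent relation\\ on sphere-like lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On $S^2\times\mathbb{R}$ the finite-size scaling amplitudes of correlation lengths are inverse scaling dimensions, but lattices with flat faces converge to polyhedra instead of spheres. We extend the amplitude-exponent relation to second order in an arbitrary deformation of the cross section. The three leading terms of the correction at large angular momentum follow from operator product coefficients of the stress tensor. For the O($N$) model at $N=\infty$ we find the correction exactly for all angular momenta. For the Ising model on the surface of a cube the expansion gives, without free parameters, a spin amplitude of about $2.02$. Simulations give $1.996(20)$, while the value for the sphere is $1.930$.
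\end{abstract}

\section{Introduction}

Conformal field theory (CFT) ties the spectrum of a critical system of finite cross section to its bulk exponents. For a sphere of radius $R$ times a line, Cardy \cite{cardy} obtained
\begin{equation}
 \xi_\parallel=AR,\qquad A=1/x ,
 \label{cardy}
\end{equation}
where $\xi_\parallel$ is the correlation length of an operator of dimension $x$. Weigel and Janke \cite{wj} tested this relation for the Ising model, replacing the sphere by the surface of a cube of the same area. They measured $A_\sigma=1.996(20)$ and $A_\epsilon=0.710(38)$ for the spin and the energy density, whereas eq.~(\ref{cardy}) gives $1.930$ and $0.708$. They left open whether the excess of $A_\sigma$, about three standard deviations, is systematic. Brower, Fleming and Neuberger \cite{bfn} used an icosahedron, saw indications that rotational symmetry is not restored, and asked how the limiting spectrum is related to the true exponents.

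Other numerical work has avoided the question by approaching the round sphere itself, using a continuous-space algorithm \cite{deng}, finite elements \cite{qfe}, optimised lattices \cite{voller} or the fuzzy sphere \cite{zhu}. Deviations in small systems can be described by conformal perturbation theory with fitted couplings \cite{lao}. Less is known about the continuum theory on a deformed sphere. The gap has a lower bound in free and holographic theories \cite{hw}. In a general CFT the vacuum energy is known to second order in the deformation \cite{fw}, but, to our knowledge, the gap only to first order \cite{fw,pb}. At that order it merely follows the change of area, so that the cube cannot be told from the sphere.

Here we calculate the second-order term, which involves a four-point function and depends on the universality class. We show that its leading parts are fixed by a few CFT data, all of which are known for the Ising model \cite{chang}. The resulting shift has the sign and the size of the excess found in ref.~\cite{wj}, and it also affects the ratio of the amplitudes.

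\section{Lattice geometry}

Along the edges of a cube covered by a square mesh, every site has the same neighbourhood as on a face. Only the eight corners are irregular, and in three dimensions they become lines. A microscopic change at a corner couples to the energy density along such a line, which is an irrelevant perturbation since $x_\epsilon>1$. The scaling limit is therefore the CFT on $\Sigma\times\mathbb{R}$, where $\Sigma$ is the polyhedral surface.

Any surface of spherical topology and area $4\pi R^2$ can be written in conformal coordinates, so that
\begin{equation}
 ds^2=d\tau^2+R^2e^{2\phi(\Omega)}d\Omega^2,\qquad \overline{e^{2\phi}}=1 .
\end{equation}
The bar is the average over the unit sphere, and we set $R=1$ from now on. The Gaussian curvature $K$ obeys $Ke^{2\phi}=1-\nabla^2\phi$. We split $\phi$ into components $\phi_l$ of angular momentum $l$, remove $\phi_1$ by a M\"obius transformation, and define
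\begin{equation}
 p_l=\overline{\phi_l^2},\qquad \Lambda=l(l+1),\qquad J=l+\tfrac12 .
\end{equation}
The area constraint gives $\phi_0=-\sum_{l\ge2}p_l+O(\phi^3)$.

For a convex polyhedron with deficit angles $4\pi w_i$ at the points $\Omega_i$, $i=1,\dots,n$, one has $\sum_iw_i=1$ and $1-\nabla^2\phi=4\pi\sum_iw_i\delta(\Omega-\Omega_i)$. The addition theorem for spherical harmonics then yields
\begin{equation}
 p_l=\frac{(2l+1)s_l}{\Lambda^2},\qquad s_l=\sum_{i,j}w_iw_jP_l(\cos\theta_{ij})\ge0 ,
 \label{pl}
\end{equation}
where $\theta_{ij}$ is the angle between $\Omega_i$ and $\Omega_j$. For the cube and the icosahedron, symmetry places the $\Omega_i$ in the directions of the vertices. The first non-zero $p_l$ occur at $l=4$ and $l=6$, respectively, which suggests an expansion in $1/J$.

\section{Model and expansion}

We consider a unitary, parity-invariant and Weyl-covariant CFT with a single relevant singlet scalar $\epsilon$, of dimension $\Delta=x_\epsilon$ with $1<\Delta<3$. As in the derivation of eq.~(\ref{cardy}), we take for granted that such a theory describes the critical lattice model, and we work at the level of rigour of conformal perturbation theory.

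The quantity $X=R/\xi_\parallel=1/A$ is a gap of the Hamiltonian on $\Sigma$, and $X=x$ for $\phi=0$. For a multiplet, $X$ denotes the mean of its levels. Brackets denote expectation values in the unperturbed level, averaged over the multiplet, so they are stationary and rotationally invariant. For a scalar primary ${\cal O}$, $\langle\epsilon\rangle$ is the operator product coefficient $\lambda_{{\cal OO}\epsilon}$.

Since the stress tensor is traceless, the Hamiltonian changes to first order by $-\int\phi\,T_{00}$. With $\langle T_{00}\rangle=x/4\pi$ this shifts $X$ by $-x\phi_0$, which is already of second order. Rotational invariance makes the quadratic term diagonal in $l$:
\begin{equation}
 X=x+\sum_{l\ge2}\kappa_l\,p_l+O(\phi^3).
 \label{quad}
\end{equation}
Apart from contact terms, which include $-x\phi_0$,
\begin{equation}
 \kappa_l=-\frac12\int d\tau\,d\Omega\,d\Omega'\,P_l(\cos\theta)
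 \Big[\langle T_{00}(\tau,\Omega)T_{00}(0,\Omega')\rangle_c-\mbox{vacuum value}\Big].
 \label{kubo}
\end{equation}
The correlator is smooth away from coincident points. Intermediate states that do not decay at large $\tau$ have bounded spin and affect only finitely many $l$. The large-$l$ expansion of $\kappa_l$ is thus governed by the operator product expansion (OPE) of $T\times T$, just as for thermal response functions at high frequency \cite{caron,katz}.

The identity cancels against the vacuum, and an operator of dimension $x'$ contributes at order $J^{3-x'}$. There are no primaries of spin one or three in $T\times T$ \cite{chang}, and pseudoscalars have zero expectation value. The terms that do not vanish as $l\to\infty$ therefore come from $\epsilon$ and from $T$ itself. We determine in turn the leading $\epsilon$ term, its first descendant correction, and the $T$ term.

Conservation and tracelessness fix the $\epsilon$ term in flat space to be
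\begin{equation}
 T_{\mu\nu}(r)T_{\rho\sigma}(0)\supset B\,\epsilon(0)\int\!\frac{d^3k}{(2\pi)^3}\,e^{ik\cdot r}\,k^{3-\Delta}\,
 \tfrac12(\pi_{\mu\rho}\pi_{\nu\sigma}+\pi_{\mu\sigma}\pi_{\nu\rho}-\pi_{\mu\nu}\pi_{\rho\sigma}),
 \label{ope}
\end{equation}
with $\pi_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$. No contact term can be added, since $k^{3-\Delta}$ is not a polynomial. For static $k$ the time-time component of the tensor structure is $1/2$. Equation (\ref{kubo}) then gives $\kappa_l\simeq-g\langle\epsilon\rangle J^{3-\Delta}$ with $g=\pi B$.

To find $B$, contract all indices with a null vector $\zeta$. The integrand becomes $\frac12(\zeta\cdot k)^4k^{-1-\Delta}$, and the Fourier transform gives
\begin{equation}
 T_{\zeta\zeta}(r)T_{\zeta\zeta}(0)\supset
 B\,\frac{(6-\Delta)(8-\Delta)\,\Gamma(3-\frac\Delta2)}{2^\Delta\pi^{3/2}\,\Gamma(\frac{1+\Delta}2)}\,
 \frac{(\zeta\cdot r)^4}{r^{10-\Delta}}\,\epsilon(0).
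 \label{null}
\end{equation}
We use the conventions of ref.~\cite{chang}. There $\langle TTT\rangle$ is $n_B$ times its value for a free real boson plus $n_F$ times its value for a free Majorana fermion, and the two-point coefficient is $C_T=3(n_B+n_F)/32\pi^2$. The tensor structure of $\langle TT\epsilon\rangle$ is unique and reads
\[
 C_T\lambda_{TT\epsilon}\left[V_1^2V_2^2+\frac{4(\Delta-4)}{\Delta+2}H_{12}V_1V_2
 +\frac{2(\Delta^2-6\Delta+6)}{\Delta(\Delta+2)}H_{12}^2\right].
\]
In our kinematics $V_1V_2=(\zeta\cdot r)^2$ and $H_{12}=-2(\zeta\cdot r)^2$. The bracket then equals $(\zeta\cdot r)^4(6-\Delta)(8-\Delta)/[\Delta(\Delta+2)]$, and comparison with eq.~(\ref{null}) yields
\begin{equation}
 g=\frac{3\sqrt\pi}{32}\,(n_B+n_F)\,\lambda_{TT\epsilon}\,
 \frac{2^\Delta\,\Gamma(\frac{1+\Delta}2)}{\Delta(\Delta+2)\,\Gamma(3-\frac\Delta2)} .
 \label{g}
\end{equation}

Because $\langle TT\epsilon\rangle$ is unique, the relative weights of the descendants of $\epsilon$ are kinematical. They can be read off from any construction that produces this three-point function. A convenient one is the coupling $\int\chi W^2$ of a scalar of squared mass $\Delta(\Delta-3)$ to the Weyl tensor in four-dimensional hyperbolic space \cite{cmt}. This is only a way of generating the tensor structure, and no holographic duality is assumed. The background metric is
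\[
 (d\tau^2+dz^2+\cos^2\!z\,d\Omega^2)/\sin^2\!z,\qquad 0<z\le\pi/2 .
\]
A constant $\langle\epsilon\rangle$ corresponds to $\chi=v(z)\tan z$, where
\begin{equation}
 v''=\frac{(\Delta-1)(\Delta-2)}{\sin^2z}\,v,\qquad
 v=z^{\Delta-1}(1+v_1z^2+\dots),\qquad v_1=\frac{(\Delta-1)(\Delta-2)}{6(2\Delta-1)} .
\end{equation}

The density $\sqrt{\det g}\,W^2$ is Weyl invariant, so we may drop the factor $1/\sin^2z$ and work on $\mathbb{R}$ times half of $S^3$. For a static perturbation the Weyl tensor is purely electric, and we write it as ${\cal E}_{ij}\sin z$. By the Bianchi identity ${\cal E}_{ij}$ is free of trace, divergence and curl. Hence ${\cal E}_{ij}=(\nabla_i\nabla_j+h_{ij})\Phi$ with $(\nabla^2+3)\Phi=0$, where $h_{ij}$ is the metric of $S^3$ \cite{ferus}. Bochner's identity gives
\[
 |{\cal E}|^2=|\nabla\nabla\Phi|^2-3\Phi^2=\tfrac12\nabla^2\big(|\nabla\Phi|^2+\Phi^2\big)=\tfrac14\nabla^2(\nabla^2+8)\Phi^2 .
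\]
Separating variables, $\Phi\propto\phi_l\,u(z)/\cos z$, we obtain
\begin{equation}
 u''=Qu,\qquad Q=\Lambda/\cos^2z-4 .
 \label{u}
\end{equation}
The regular solution is proportional to $\cos^{l+1}\!z\;{}_2F_1(\frac{l+3}2,\frac{l-1}2;l+\frac32;\cos^2z)$. We normalise it to $u(0)=1$ and put $y=-u'(0)$. Gauss's connection formula gives
\begin{equation}
 \rho_l\equiv\frac{\Lambda-2}{y}=\frac\Lambda2\,\frac{\Gamma(\frac{l+1}2)^2}{\Gamma(\frac l2+1)^2}
 =J\left(1-\frac3{8J^2}+\dots\right).
 \label{rho}
\end{equation}
At $z=0$ the mixed components of ${\cal E}$ are the angular gradient of $\partial_z\Phi$. Up to a constant they equal the Cotton tensor of the boundary, which is the gradient of $\delta K=(\Lambda-2)\phi_l$. Therefore $\Phi=\rho_l\phi_lu/\cos z$, up to a factor independent of $l$. The coupling is then proportional to $p_lM_l[v]$, with
\begin{equation}
 M_l[v]=\frac{\rho_l^2}4\int_0^{\pi/2}dz\;v\sin^3\!z\;(\partial_z^2+1)(\partial_z^2+9)\,\frac{u^2}{\cos z} .
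 \label{M}
\end{equation}

For large $J$ the integral is dominated by $z\sim1/J$. There eq.~(\ref{u}) is solved by $-u'/u=J+Jz^2/2+z/2-15/(8J)+O(J^{-3})$, so that
\[
 u^2/\cos z=e^{-2Jz}\left[1-Jz^3/3+15z/(4J)+\dots\right].
\]
We move the derivatives onto $v\sin^3z=z^{\Delta+2}[1+(v_1-\frac12)z^2+\dots]$ and integrate term by term. This gives
\begin{align}
 M_l&=2^{-1-\Delta}\,\Gamma(\Delta+3)\,J^{3-\Delta}\left[1+b/J^2+O(J^{-4})\right],\nonumber\\
 b&=-\frac34+\frac14\left[\frac{15(\Delta-1)}2-\frac{\Delta^3-\Delta}6+10+\Big(v_1-\frac12\Big)(\Delta+3)(\Delta+4)\right]\nonumber\\
 &=\frac{63-125\Delta+46\Delta^2-\Delta^3-\Delta^4}{24(2\Delta-1)} .
 \label{b}
\end{align}

It remains to find the stress-tensor term. It is of order $J^0$, so curvature corrections can be ignored, and rotational invariance reduces it to $\kappa_l\supset tx$. The OPE coefficient, including the contact terms required by the Ward identities, is given by $\langle TTT\rangle/C_T$. Hence $t$ is the mean of its free-boson and free-fermion values with weights $n_B$ and $n_F$. Both follow from the energy $E$ of a particle of momentum $q$ on a plane with a ripple $\phi$ of wave vector $k\gg q$ and $\overline{e^{2\phi}}=1$.

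The conformally coupled boson obeys $(-\nabla^2+k^2\phi/4)\psi=E^2e^{2\phi}\psi$. Second-order perturbation theory gives
\[
 E^2=q^2-\overline{\phi^2}\;\frac{(k^2/4-2q^2)^2\,k^2}{k^4-4(k\cdot q)^2} .
\]
With $\vartheta$ the angle between $k$ and $q$, this becomes
\begin{equation}
 E-q=\overline{\phi^2}\left[-\frac{k^2}{32q}+q\left(\frac12-\frac{\cos^2\vartheta}8\right)+O(k^{-2})\right].
 \label{boson}
\end{equation}
The first term is the contribution of $\psi^2$, and the angular average of the second gives $t_B=7/16$. For the fermion, a rescaling of the field turns the Dirac equation into $-i\sigma\cdot\nabla\Psi=Ee^\phi\Psi$. The admixtures of the momenta $q\pm k$ cancel at order $1/k$ and leave $O(k^{-2})$. Thus $E=q/\overline{e^\phi}=q(1+\overline{\phi^2}/2)$, and $t_F=1/2$. Altogether,
\begin{equation}
 t=\frac{7n_B+8n_F}{16(n_B+n_F)} .
 \label{t}
\end{equation}

\section{Results}

Collecting the three terms, the amplitude-exponent relation for a deformed sphere is eq.~(\ref{quad}) with
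\begin{equation}
 \kappa_l=-g\,\langle\epsilon\rangle\,J^{3-\Delta}\left(1+\frac b{J^2}\right)+t\,x+O(J^{-\omega}),
 \label{main}
\end{equation}
where $g$, $b$ and $t$ are given by eqs.~(\ref{g}), (\ref{b}) and (\ref{t}). For the Ising model the remainder is due to the leading irrelevant scalar, and $\omega\approx0.83$ is the usual correction exponent. The dominant term has the form of a change in temperature: short-wavelength curvature moves the system off criticality.

Two independent checks are available. First, consider the free boson on the deformed sphere. It obeys $[-\nabla^2+(1-\nabla^2\phi)/4]\psi=X^2e^{2\phi}\psi$, so the constant mode is perturbed by the potential $(\Lambda-2)\phi_l/4$. Exactly in $l$,
\begin{equation}
 \kappa_l^{\rm free}=-\frac{(\Lambda-2)^2}{16\Lambda}=-\frac{J^2}{16}+\frac{17}{64}+O(J^{-2}).
 \label{free}
\end{equation}
Here $x=1/2$, $\Delta=1$, $\langle\epsilon\rangle=\sqrt2$ and $\lambda_{TT\epsilon}=3\sqrt2/8$. Our formulae give $g\langle\epsilon\rangle=1/16$ and $b=-3/4$, and the constant is $3/64+7/32=17/64$, as required. Second, at $\Delta=0$ the integral (\ref{M}) describes the identity, that is, the vacuum energy. Its $l$-dependence is known \cite{fw} to be $(\Lambda-2)\rho_l=J^3[1-21/(8J^2)+\dots]$, and eq.~(\ref{b}) indeed gives $b=-21/8$.

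For the critical O($N$) model at $N=\infty$ no expansion in $1/J$ is needed. Each component is a conformally coupled boson in an additional potential $\mu(\Omega)$, which is fixed by the gap equation $\langle\psi^2\rangle_{\rm vac}=0$. In the free theory $\langle T\psi^2\rangle_{\rm vac}=0$, so $\mu$ is of second order. Only its average then affects the gap, and $X=X^{\rm free}+\overline\mu$. By the linearised gap equation, $\overline\mu$ is a fixed multiple of the averaged free value of $\langle\psi^2\rangle_{\rm vac}$ on $\Sigma$.

At second order this value is an integral of $\langle TT\psi^2\rangle_{\rm vac}$. There is no local ambiguity, because no curvature invariant has dimension one. It is therefore given by eq.~(\ref{M}), with $\chi$ the bulk-to-boundary propagator for $\Delta=1$ integrated over the boundary. This is the solution regular at the centre, $v=\pi/2-z$. Now
\[
 (\partial_z^2+1)(\partial_z^2+9)\sin^3z=0,\qquad (\partial_z^2+1)(\partial_z^2+9)\,z\sin^3z=24\cos z\cos2z .
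\]
Integrating by parts, $M_l[1]=3\rho_l^2/2$ is a pure boundary term, and $M_l[z]=6\rho_l^2\int u^2\cos2z\,dz$. To evaluate the last integral, we multiply the identity $(u^2)'''=4Q(u^2)'+2Q'u^2$ by $f=\sin4z+4\sin2z$ and integrate by parts. Since
\[
 f'''-4Qf'-2Q'f=-48(\Lambda-2)\cos2z,\qquad f(0)=f''(0)=0,\qquad f'(0)=12,
\]
the integral equals $y/[2(\Lambda-2)]$, and $M_l[z]=3\rho_l$. Thus $\overline\mu\propto\sum_l\rho_l(\rho_l-4/\pi)p_l$. The prefactor follows from large $l$. There, by eq.~(\ref{boson}), the ripple acts on the free field as a uniform potential $-J^2p_l/16$, which $\overline\mu$ must cancel. We arrive at
\begin{equation}
 \kappa_l^{N=\infty}=\frac1{16}\left[\rho_l\Big(\rho_l-\frac4\pi\Big)-\frac{(\Lambda-2)^2}\Lambda\right].
 \label{largeN}
\end{equation}
This vanishes at $l=1$, where $\rho_1=4/\pi$, as M\"obius invariance demands. At large $l$ it becomes $-(J/4\pi)[1-3/(8J^2)]+7/32$, in agreement with eq.~(\ref{main}) for $\Delta=2$ and $n_F=0$.

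Moreover, the expression (\ref{largeN}) is negative for every $l\ge2$. For $l=2$ it equals $9\pi^2/256-17/48<0$. For $l\ge3$, Watson's inequality $\Gamma(s+1)^2>(s+\frac14)\Gamma(s+\frac12)^2$ \cite{watson} gives $\rho_l<\Lambda/J<\sqrt\Lambda$. As $\sqrt\Lambda>\pi$, it follows that
\[
 \rho_l(\rho_l-4/\pi)<\Lambda-4\sqrt\Lambda/\pi<\Lambda-4<(\Lambda-2)^2/\Lambda .
\]
At $N=\infty$, therefore, every small deformation at fixed area raises the spin amplitude above Cardy's value.

We now turn to polyhedra. Inserting eq.~(\ref{pl}) and omitting the remainder in eq.~(\ref{main}), we have
\begin{equation}
 \frac1A=x-g\langle\epsilon\rangle\,U+t\,x\,V,\qquad
 U=\sum_lp_lJ^{3-\Delta}\Big(1+\frac b{J^2}\Big),\qquad V=\sum_lp_l .
 \label{poly}
\end{equation}
The sum $U$ converges for $\Delta>1$, but slowly. To evaluate it, let $a=(\Delta-1)/2$ and $\gamma_l=\Gamma(l-a)/\Gamma(l+2+a)$. Stirling's formula gives
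\[
 \frac{J^{3-\Delta}}{\Lambda^2}\Big(1+\frac b{J^2}\Big)=\gamma_l\Big[1+\frac{b'}{J^2}+O(J^{-4})\Big],\qquad
 b'=b+\frac12-\frac{\Delta(\Delta+1)(\Delta+2)}{24}.
\]
To the order considered, $U=U_0+b'\sum_l(2l+1)s_l\gamma_l/J^2$, where $U_0=\sum_{l\ge1}(2l+1)s_l\gamma_l$. The Legendre series $\sin^{2a}(\theta/2)=[\Gamma(1+a)/\Gamma(-a)]\sum_{l\ge0}(2l+1)\gamma_lP_l(\cos\theta)$ and its analogue for the dilogarithm give
\begin{align}
 U_0&=\frac{\pi}{\sin(\pi a)\,\Gamma(1+a)^2}\bigg[\frac1{1+a}-\sum_{i,j}w_iw_j\sin^{2a}\frac{\theta_{ij}}2\bigg],\label{U0}\\
 V&=1-\frac{\pi^2}6+\sum_{i,j}w_iw_j\,{\rm Li}_2\Big(\cos^2\frac{\theta_{ij}}2\Big).
\end{align}

Equation (\ref{U0}) is a sum of distances of the type studied by Stolarsky \cite{stolarsky}, and it cannot be made arbitrarily small at fixed $n$. Indeed, the Poisson kernel is positive, so keeping only the terms with $i=j$ shows that
\[
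 \sum_{l\ge0}(2l+1)s_lr^l\ge\frac{\sum_iw_i^2}{(1-r)^2}\ge2\qquad\mbox{for}\quad1-r=(2n)^{-1/2}.
\]
Since $s_0=1$ and $\gamma_l\ge{\rm const}\cdot n^{-(1+\Delta)/2}r^l$ for $l\ge1$, we find
\begin{equation}
 U_0\ge{\rm const}\cdot n^{-(1+\Delta)/2}.
 \label{rate}
\end{equation}
This order is attained by equal deficits on spherical designs, for which $s_l=0$ at all $1\le l\le{\rm const}\cdot\sqrt n$ \cite{brv,bssw}. For such polyhedra both of our expansions are controlled as $n\to\infty$. Only large $l$ contribute, and by power counting the cubic terms carry a further deficit angle, of order $1/n$. The Ising amplitudes then approach eq.~(\ref{cardy}) from above as $n^{-1.206}$.

For numerical estimates we use the bootstrap values \cite{chang}
\[
 \begin{array}{llll}
 x_\sigma=0.518149, & x_\epsilon=1.412625, & \lambda_{\sigma\sigma\epsilon}=1.051854, & \lambda_{\epsilon\epsilon\epsilon}=1.532443,\\
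 \lambda_{TT\epsilon}=0.953315, & n_B=0.933445, & n_F=0.013094. &
 \end{array}
\]
They give $g=0.06529$, $b=-0.6526$, $b'=-0.637$ and $t=0.4384$. Seen from one vertex of the cube, $\sin^2(\theta_{ij}/2)$ takes the values $0$, $\frac13$, $\frac23$, $1$ with multiplicities $1,3,3,1$. For the icosahedron the values are $0$, $(5\mp\sqrt5)/10$, $1$, with multiplicities $1,5,5,1$. Hence $U_0=0.3724$ and $0.2249$, respectively, and the rapidly convergent sums multiplying $b'$ are $0.0051$ and $0.0018$. The resulting amplitudes are shown in table~\ref{tab}.

\begin{table}[t]
\centering
\caption{Ising amplitudes from the second-order relation (\ref{poly}). The calculated entries do not include the truncation error discussed in the text.}
\label{tab}
\medskip
\begin{tabular}{llllll}
\hline
cross section & $U$ & $V$ & $A_\sigma$ & $A_\epsilon$ & $A_\sigma/A_\epsilon$\\
\hline
sphere & 0 & 0 & 1.930 & 0.708 & 2.726\\
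icosahedron & 0.224 & 0.00420 & 1.985 & 0.718 & 2.765\\
cube & 0.369 & 0.01049 & 2.019 & 0.723 & 2.791\\
cube, simulation \cite{wj} & & & 1.996(20) & 0.710(38) & 2.81(15)\\
\hline
\end{tabular}
\end{table}

For the cube, the difference between theory and the measured $A_\sigma$ drops from $3.3$ to $1.2$ standard deviations, and the other two measurements remain in agreement. The ratio is shifted as well. The reason is that the leading term moves the two gaps in the proportion $\lambda_{\epsilon\epsilon\epsilon}/\lambda_{\sigma\sigma\epsilon}=1.457$, whereas a rescaling would move them in the proportion $x_\epsilon/x_\sigma=2.726$.

These numbers are estimates from a truncated expansion, and we have no rigorous bound on their error. The truncation in $1/J$ appears harmless. At $l=4$, eq.~(\ref{main}) misses the exact results (\ref{free}) and (\ref{largeN}) by about $0.012$, and an error of this size would change $X_\sigma$ by about $10^{-4}$. We have not calculated the cubic order in $\phi$. For the cube we expect it to alter the shift of $0.09$ in $A_\sigma$ by a fraction comparable to the relative deficit angle, $1/4$.

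The simulated values may in turn be affected by slow corrections from the corners, of the kind known from conical singularities in entanglement entropies \cite{mfs,cc}. A cone times a line is conformal to a line times a sphere of unit curvature with two tips, whose area is $4\pi(1-2w)$. By eq.~(\ref{quad}), the energy density on the corner line thus has dimension $x_\epsilon(1+w)+O(w^2)$. For the cube, $w=1/8$, this suggests a correction exponent near $0.6$, which is smaller than $\omega$.

Finally, ref.~\cite{bfn} measured the three lowest odd levels $X_0$, $X_1$, $X_2$ on the icosahedron, which have spin $0$, $1$ and $2$. With $C=\Delta(\Delta-3)$, the values of $\langle\epsilon\rangle/\lambda_{\sigma\sigma\epsilon}$ in the two descendants are \cite{lao}
\[
 1+\frac C{6x_\sigma}=0.279,\qquad 1+\frac{C(C+20x_\sigma+10)}{60x_\sigma(x_\sigma+1)}=0.139 .
\]
Equation (\ref{poly}) then gives $X_0=0.504$, $X_1=1.517$ and $X_2=2.521$. From these,
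\[
 \frac{X_2-X_1}{X_1-X_0}=0.991,\qquad \frac{X_1}{X_2-X_1}-1=0.511 ,
\]
to be compared with the measured $0.994(4)$ and $0.517(5)$. The data are compatible with our values but too imprecise to distinguish them from those of the sphere. The weak coupling of the descendants to $\epsilon$ explains why they gave a good estimate of $x_\sigma$, although the lowest level is shifted by almost $3\%$.

\section{Conclusions}

On a sphere-like cross section the correlation-length amplitudes are universal functions of the shape, and Cardy's relation is their value at a stationary point. We have determined the second-order term around this point, exactly for the O($N$) model at $N=\infty$ and through the three leading orders at large angular momentum for the Ising and related universality classes. The correction is set by the coupling of the energy density to two stress tensors. It does not vanish when the faces of a fixed polyhedron are refined, and it does not cancel in amplitude ratios. For the cube it accounts, within the accuracy of the expansion, for the excess of the spin amplitude reported in ref.~\cite{wj}. A sharper comparison will require the cubic order in the deformation, or simulations on polyhedra with more vertices, where eq.~(\ref{poly}) becomes increasingly accurate and the amplitudes provide a lattice measurement of $\lambda_{TT\epsilon}$.

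\begin{thebibliography}{99}

\bibitem{cardy} {\sc Cardy J. L.}, {\em J. Phys. A}, {\bf 18} (1985) L757.

\bibitem{wj} {\sc Weigel M.} and {\sc Janke W.}, {\em Europhys. Lett.}, {\bf 51} (2000) 578.

\bibitem{bfn} {\sc Brower R. C.}, {\sc Fleming G. T.} and {\sc Neuberger H.}, {\em Phys. Lett. B}, {\bf 721} (2013) 299; arXiv:1212.6190.

\bibitem{deng} {\sc Deng Y.} and {\sc Bl\"ote H. W. J.}, {\em Phys. Rev. Lett.}, {\bf 88} (2002) 190602.

\bibitem{qfe} {\sc Brower R. C.} {\em et al.}, {\em Phys. Rev. D}, {\bf 104} (2021) 094502.

\bibitem{voller} {\sc V\"oller J.}, {\sc Makris G.}, {\sc Hassler F.} and {\sc Wessel S.}, arXiv:2610.12663.

\bibitem{zhu} {\sc Zhu W.}, {\sc Han C.}, {\sc Huffman E.}, {\sc Hofmann J. S.} and {\sc He Y.-C.}, {\em Phys. Rev. X}, {\bf 13} (2023) 021009.

\bibitem{lao} {\sc Lao B.-X.} and {\sc Rychkov S.}, {\em SciPost Phys.}, {\bf 15} (2023) 243; arXiv:2307.02540.

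\bibitem{hw} {\sc Hickling A.} and {\sc Wiseman T.}, arXiv:1507.00015.

\bibitem{fw} {\sc Fischetti S.} and {\sc Wiseman T.}, {\em JHEP}, {\bf 12} (2017) 133; arXiv:1707.03825.

\bibitem{pb} {\sc Parmentier K.} and {\sc Bobev N.}, arXiv:2606.30716, appendix E.

\bibitem{chang} {\sc Chang C.-H.} {\em et al.}, {\em JHEP}, {\bf 03} (2025) 136; arXiv:2411.15300, tables 1 and 3 and eqs. (2.2), (2.6)--(2.8).

\bibitem{caron} {\sc Caron-Huot S.}, {\em Phys. Rev. D}, {\bf 79} (2009) 125009.

\bibitem{katz} {\sc Katz E.}, {\sc Sachdev S.}, {\sc S{\o}rensen E. S.} and {\sc Witczak-Krempa W.}, {\em Phys. Rev. B}, {\bf 90} (2014) 245109.

\bibitem{cmt} {\sc C\'ordova C.}, {\sc Maldacena J.} and {\sc Turiaci G. J.}, {\em JHEP}, {\bf 11} (2017) 032.

\bibitem{ferus} {\sc Ferus D.}, in {\em Global Differential Geometry and Global Analysis}, Lecture Notes in Mathematics, vol.~{\bf 838} (Springer, Berlin) 1981, p.~257.

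\bibitem{watson} {\sc Watson G. N.}, {\em Edinburgh Math. Notes}, {\bf 42} (1959) 7.

\bibitem{stolarsky} {\sc Stolarsky K. B.}, {\em Proc. Amer. Math. Soc.}, {\bf 41} (1973) 575.

\bibitem{brv} {\sc Bondarenko A.}, {\sc Radchenko D.} and {\sc Viazovska M.}, {\em Ann. Math.}, {\bf 178} (2013) 443.

\bibitem{bssw} {\sc Brauchart J. S.}, {\sc Saff E. B.}, {\sc Sloan I. H.} and {\sc Womersley R. S.}, {\em Math. Comp.}, {\bf 83} (2014) 2821.

\bibitem{mfs} {\sc Metlitski M. A.}, {\sc Fuertes C. A.} and {\sc Sachdev S.}, {\em Phys. Rev. B}, {\bf 80} (2009) 115122.

\bibitem{cc} {\sc Cardy J.} and {\sc Calabrese P.}, {\em J. Stat. Mech.} (2010) P04023.

\end{thebibliography}
\end{document}
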